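\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,left=85pt,right=85pt,top=95pt,bottom=95pt]{geometry}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}

\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\GSp}{GSp}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fp}{\mathfrak{p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[The $p$-rank stratification on $\cA_J$]{The $p$-rank strata of Siegel moduli spaces of arbitrary parahoric level}
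\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{section}{-1}

\begin{abstract}
For every parahoric level we give a closed formula for the dimension of each $p$-rank stratum of the Siegel moduli space in characteristic $p$, determine its closure, and classify its irreducible components in terms of noncrossing partitions. At Iwahori level only the components of top dimension had been classified. We extend the dimension formula to Hilbert--Siegel varieties.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\FF=\overline{\FF}_p$, with abelian varieties of dimension $g\geq 1$. The parahoric levels at $p$ are given by the non-empty subsets $J=\{j_0<\dots<j_r\}$ of $I=\{0,\dots,g\}$. The Siegel moduli space $\cA_J$ parametrizes chains $A_{j_0}\to\dots\to A_{j_r}$ of polarized abelian varieties in which the $\nu$-th isogeny has degree $p^{k_\nu}$, where $k_\nu=j_\nu-j_{\nu-1}$. Its dimension is $g(g+1)/2$. Let $\cA_J^{(d)}$ and $\cA_J^{(\leq d)}$ be the loci of $p$-rank $d$ and of $p$-rank at most $d$. At the two extreme levels the following is known.

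\begin{theorem}\label{known}
Let $0\leq d\leq g$.

\emph{(1) (Koblitz \cite{Ko})} $\cA_{\{0\}}^{(d)}$ has pure codimension $g-d$, and its closure is $\cA_{\{0\}}^{(\leq d)}$.

\emph{(2) (Hamacher \cite{Ham})} $\cA_I^{(d)}$ has codimension $\lceil (g-d)/2\rceil$. Its closure is $\cA_I^{(\leq d)}$ if $g-d$ is even, and an explicit union of Kottwitz--Rapoport strata if $g-d$ is odd.
\end{theorem}

Norman and Oort \cite{NO} extended the first part to arbitrary polarizations. The dimension of $\cA_I^{(0)}$ is due to G\"ortz and Yu \cite{GY}. The strata $\cA_I^{(d)}$ are usually not equidimensional, and \cite{Ham} describes their components of top dimension. For intermediate levels with $0\in J$, Yu \cite{Yu} found the connected components of all $p$-rank strata and the irreducible components for $d=g-1$. Shen, Yu and Zhang \cite[\S 6]{SYZ} worked out the case $g=2$.

In this paper we treat all $g$, $J$ and $d$, and components of all dimensions. We use the Ekedahl--Kottwitz--Oort--Rapoport (EKOR) stratification $\cA_J=\coprod_{w\in\Adm_J}\cA_{J,w}$ of He and Rapoport. An index $w$ induces a permutation $\bar w$ of $\ZZ/2g\ZZ$, which we draw by arrows between $2g$ points on a circle. The $p$-rank on $\cA_{J,w}$ is the number $d(w)$ of fixed points of $\bar w$ in $\{1,\dots,g\}$. Let $\cyc(w)$ be the number of cycles contained in $\{1,\dots,g\}$, fixed points included.

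We call $w$ \emph{one-sided} if $\bar w$ preserves $\{1,\dots,g\}$. We call it a \emph{matching} if in addition $\bar w^2=1$ and no two arrows cross. The level $J$ cuts the circle into arcs, called blocks. We call $w$ \emph{generic} if different cycles do not cross, and each cycle either runs once around its convex hull or is a figure eight adapted to the blocks (Definition \ref{generic}). Finally put
\[
 m_J=\sum_{\nu=1}^r\min(k_\nu,2),\qquad
 \gamma_J(d)=g-d-\left\lfloor\frac{\min(g-d,\,m_J)}{2}\right\rfloor .
\]

\begin{theorem}\label{results}
Let $J\subset I$ be non-empty and $0\leq d\leq g$.

\emph{(1)} $\codim\cA_J^{(d)}=\gamma_J(d)$.

\emph{(2a)} If $g-d$ is even, the closure of $\cA_J^{(d)}$ is $\cA_J^{(\leq d)}$.

\emph{(2b)} If $g-d\geq3$ is odd, the closure is obtained from $\cA_J^{(\leq d)}$ by removing the strata $\cA_{J,w}$ for which $w$ is a matching.

\emph{(2c)} The closure of $\cA_J^{(g-1)}$ is the union of the $\cA_{J,w}$ for which $w$ is not one-sided.

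\emph{(3)} The irreducible components of $\cA_J^{(d)}$ are the closures in $\cA_J^{(d)}$ of the irreducible components of the strata $\cA_{J,w}$ with $w$ generic and $d(w)=d$. Such a stratum has pure dimension
\[
 \frac{g(g-1)}{2}+\cyc(w),
\]
and it is irreducible unless it lies in the supersingular locus.
\end{theorem}

For $J=I$ we have $m_J=g$, and (1) and (2) become Hamacher's theorem. Part (3) is new for $J=I$ as well; Corollary \ref{count} gives the resulting number of components. Another consequence is that Koblitz's theorem holds unchanged for $\cA_J$ precisely when $J=\{j\}$ or $J=\{j,j+1\}$.

The proof of (1) also works with real multiplication. Let $F$ be a totally real field, and assume that $p$ is odd and at most tamely ramified in $F$. Consider the Shimura variety for the group of symplectic similitudes of $F^{2g}$ with rational multiplier. A parahoric level is given by non-empty sets $J_\fp\subset I$ for the primes $\fp\mid p$. Let $\cS$ be the geometric special fiber of the integral model of \cite{KP}. For integers $0\leq d_\fp\leq g$, let $\cS^{(d_\fp)}$ be the locus where, for every $\fp$, the slope zero part of the $\fp$-component of the isocrystal has dimension $[F_\fp:\QQ_p]\,d_\fp$. Write $f_\fp$ for the residue degree and $s_J=g-(j_r-j_0)$.

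\begin{theorem}\label{RM}
The stratum $\cS^{(d_\fp)}$ is non-empty, and its codimension is
\[
 \sum_{f_\fp=1}\gamma_{J_\fp}(d_\fp)+\sum_{f_\fp\geq2}\max(0,\,s_{J_\fp}-d_\fp).
\]
\end{theorem}

The density of the ordinary locus in this setting was studied by Hartwig \cite{Har} and by He and Nie \cite{HeN}. We do not determine closures or components for $F\neq\QQ$. Nor do we count the components of the supersingular strata in Theorem \ref{results}(3), which occur only for $d=0$.

The idea of going up in the Bruhat order by reflections, while keeping track of fixed points, comes from \cite{GY} and \cite{Ham}. Noncrossing matchings already appear in \cite{Ham}. Our combinatorial language is borrowed from the theory of positroids. Chord diagrams and uncrossing are due to Postnikov \cite{Po}, bounded affine permutations to Knutson, Lam and Speyer \cite{KLS}, and the symmetric version to Karpman \cite{Ka}; for noncrossing partitions in that theory see \cite{ARW}. Part (2) of Theorem \ref{results} is deduced from the Iwahori case. Parts (1) and (3) are proved independently of it.

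Section \ref{background} collects what we need about admissible elements and EKOR strata. Section \ref{dimension} proves the two dimension formulas. Section \ref{comparison} classifies the components and then determines the closures.

\section{Background}\label{background}

Put $n=2g$ and $i^*=1-i$ for $i\in\ZZ$. We call $*$ the \emph{mirror}. Intervals consist of integers. Congruences are modulo $n$, and translations are by multiples of $n$.

\subsection{Admissible elements as affine permutations}

The affine Weyl group $W_a$ of $\GSp_{2g}$ is the group of permutations of $\ZZ$ that commute with translations and with the mirror \cite[\S 8.4]{BB}. Its reflections are the elements $\rho_{ij}$ with $i<j$ and $i\not\equiv j$. Here $\rho_{ij}$ exchanges $i$ with $j$ and $i^*$ with $j^*$, and fixes the integers in all other residue classes. The simple reflections are the $\rho_{i,i+1}$ with $i\in I$.

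For $e\geq1$ let $\Adm^e$ be the set of permutations $w$ of $\ZZ$ such that
\begin{equation}\label{bounded}
 w(i+n)=w(i)+n,\qquad w(i^*)=w(i)^*+en,\qquad i\leq w(i)\leq i+en
\end{equation}
for all $i$. We omit $e$ when $e=1$; other values are needed only for Theorem \ref{RM}. The set $\Adm^e$ is the admissible set of the cocharacter $e\mu$, where $\mu=(1^{(g)},0^{(g)})$. This is the equality of the admissible and permissible sets, proved in \cite{KR} for $e=1$ and in \cite{HN} in general. In the notation of \cite{Ham}, the element $t^{x_0}v$ corresponds to $w(i)=v^{-1}(i)+n\,x_0(i)$ for $1\leq i\leq n$. This dictionary reverses products.

An \emph{inversion} of $w$ is a pair $i<j$ with $w(i)>w(j)$. The length $\ell(w)$ is the number of inversions modulo translations and $(i,j)\mapsto(j^*,i^*)$. The Bruhat order is generated by the relations $w<w\rho_{ij}$ for $w(i)<w(j)$, and $\Adm^e$ is closed under going down.

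We call $i$ a \emph{loop} of $w$ if $w(i)=i$, a \emph{coloop} if $w(i)=i+en$, and \emph{fixed} in either case. The mirror exchanges loops and coloops. So the number $d(w)$ of fixed points in $[1,g]$ is also the number of loops modulo $n$. The maximal elements of $\Adm^e$ are those for which all points are fixed. They have length $e\binom{g+1}{2}$, and we put $\codim(w)=e\binom{g+1}{2}-\ell(w)$.

\begin{lemma}\label{up}
Let $v\in\Adm^e$, and let $i<j$ with $i\not\equiv j$ and $v(i)<v(j)$. Then $v\rho_{ij}\in\Adm^e$ if and only if $j\leq v(i)$ and $v(j)\leq i+en$. In this case $i$ and $j$ are not fixed by $v$, and $d(v\rho_{ij})=d(v)$ if and only if both inequalities are strict.

In particular, if $v\leq v'$ in $\Adm^e$, every loop (coloop) of $v$ is a loop (coloop) of $v'$.
\end{lemma}

\begin{proof}
The new values at $i$ and $j$ are $v(j)>i$ and $v(i)<j+en$. The two stated inequalities are the remaining conditions of (\ref{bounded}), and equality in them means that $j$ becomes a loop or $i$ a coloop. They imply $i<v(i)<i+en$ and $j<v(j)<j+en$. The conditions at $i^*$ and $j^*$ follow by symmetry.
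\end{proof}

Now let $e=1$. Place $\ZZ/n\ZZ$ on a circle, and draw a straight arrow from $i$ to $\bar w(i)$ for each $i$ that is not fixed. The picture is symmetric under the mirror. Together with the set of loops it determines $w$. A \emph{crossing} of $w$ is a pair $(i,j)$ with
\begin{equation}\label{crossing}
 i<j<w(i)<w(j)<i+n.
\end{equation}
Its \emph{tails} are $i,j$ and its \emph{heads} are $w(i),w(j)$. Modulo translations, crossings correspond to pairs of arrows that have four distinct end points and intersect. We call the passage from $w$ to $w\rho_{ij}$ an \emph{uncrossing}. By Lemma \ref{up}, we have $v\leq v'$ and $d(v)=d(v')$ if and only if $v'$ arises from $v$ by a sequence of uncrossings.

\subsection{Blocks}

Cut $\ZZ$ between $i$ and $i+1$ whenever $i\equiv\pm j$ for some $j\in J$. The resulting intervals are the \emph{blocks}. The \emph{linear} blocks are the intervals $[j_{\nu-1}+1,j_\nu]\subset[1,g]$, their mirror images, and all translates of these. The \emph{symplectic} blocks are the translates of $[1-j_0,j_0]$ and of $[j_r+1,n-j_r]$, if non-empty. Each symplectic block is a translate of its mirror image. Exactly $s_J$ points of $[1,g]$ lie in symplectic blocks.

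Let $W_J\subset W_a$ be generated by the $\rho_{i,i+1}$ with $i\in I\setminus J$. It consists of the elements that preserve every block. Let $\Adm_J^e$ be the set of $w\in\Adm^e$ that are minimal in $wW_J$. Equivalently, \emph{$w$ is increasing on every block}.

For $w\in\Adm_J^e$ the function $w(i)-i$ is weakly increasing on every block. So the loops form an initial segment of the block and the coloops a final segment. We call the remaining interval the \emph{core} of the block.

\subsection{The EKOR stratification on $\cA_J$}

We take $\cA_J$ with a symplectic level structure of level $N\geq3$ prime to $p$, relative to a fixed root of unity; see \cite[\S 6]{SYZ} for the moduli problem. Let $\pi\colon\cA_I\to\cA_J$ be the projection. For $v\in\Adm$ let $\cA_v\subset\cA_I$ be the Kottwitz--Rapoport stratum. Its closure is $\bigcup_{v'\leq v}\cA_{v'}$.

We label the strata as in \cite{HR}. Other conventions differ by the symmetries $w\mapsto w^{-1}+n$ and $w\mapsto w(\,\cdot+g)-g$ of $\Adm$, which do not affect the results that we quote from \cite{GY}, \cite{Ham} and \cite{NG}.

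For $w,w'\in\Adm_J$ write $w\preceq w'$ if $uwu^{-1}\leq w'$ for some $u\in W_J$. This is a partial order \cite[\S 6]{HR}.

\begin{proposition}[{\cite[\S\S 6--7]{HR}}]\label{EKOR}
\emph{(1)} The sets $\cA_{J,w}=\pi(\cA_w)$, for $w\in\Adm_J$, form a partition of $\cA_J$. Each is non-empty, locally closed and of pure dimension $\ell(w)$.

\emph{(2)} $\overline{\cA_{J,w'}}=\bigcup_{w\preceq w'}\cA_{J,w}$.

\emph{(3)} For $v\in\Adm$, the image $\pi(\cA_v)$ is a union of strata $\cA_{J,w}$ with $w\in W_JvW_J$. It contains $\cA_{J,w}$ if $v=uwu^{-1}$ with $u\in W_J$.
\end{proposition}

The last sentence needs a word of explanation. Let $\breve I\subset\breve K$ be the Iwahori and parahoric subgroups of $\GSp_{2g}(\breve\QQ_p)$, and let $X_v$ be the set of $\breve K$-$\sigma$-conjugates of $\breve Iv\breve I$. He and Rapoport show that the sets $X_w$, for minimal coset representatives $w$, are disjoint, and that $X_v$ is a union of some of them. By \cite[Prop.~6.11]{HR}, these are the $w$ that occur in $\pi(\cA_v)$. If $v$ and $w$ are conjugate under $W_J$, then $X_v$ meets $X_w$, because $\sigma$ acts trivially on $W_J$.

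\begin{proposition}[{\cite[Thm.~4.1]{NG}, \cite[Thm.~7.4]{GY}}]\label{prank}
The $p$-rank on $\cA_v$ is $d(v)$. If $\cA_v$ is not contained in the supersingular locus, it is irreducible.
\end{proposition}

Both assertions pass from $\cA_w$ to its image $\cA_{J,w}$. In particular
\begin{equation}\label{mincodim}
 \codim\cA_J^{(d)}=\min\{\codim(w);\ w\in\Adm_J,\ d(w)=d\}.
\end{equation}

\section{The dimension of the $p$-rank strata}\label{dimension}

\subsection{Combinatorics of chord diagrams}

Let $t\geq2$, let $c_1<\dots<c_t<c_1+n$ be integers, and let $1\leq q\leq t-1$. Consider the cycle
\begin{equation}\label{cycle}
 c_1\to c_2\to\dots\to c_q\to c_t\to c_{t-1}\to\dots\to c_{q+1}\to c_1
\end{equation}
in $\ZZ/n\ZZ$. If $q=1$ or $q=t-1$, it runs once around its convex hull, and we call it \emph{monotone}. Otherwise it has exactly one crossing, namely $(c_q,c_{q+1})$, and we call it a \emph{figure eight}. If (\ref{cycle}) is a cycle of $w\in\Adm$, the values of $w$ at $c_1,\dots,c_t$ are, in this order,
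\begin{equation}\label{values}
 c_2<\dots<c_q<c_t<c_1+n<c_{q+1}+n<\dots<c_{t-1}+n .
\end{equation}

\begin{definition}\label{generic}
A figure eight (\ref{cycle}) is \emph{adapted} if $c_2,\dots,c_{t-1}$ lie in one block. An element $w\in\Adm_J$ is \emph{generic} if
\begin{enumerate}
\item[(a)] arrows in different cycles of $\bar w$ do not cross, and
\item[(b)] every cycle of length at least $2$ is monotone or an adapted figure eight.
\end{enumerate}
\end{definition}

Condition (a) says that the supports of the cycles have disjoint convex hulls, that is, they form a noncrossing partition.

\begin{lemma}\label{cores}
Let $w\in\Adm_J$ be generic. Then every core lies in a single cycle. If (\ref{cycle}) is a figure eight of $w$, the set $\{c_1,\dots,c_t\}\subset\ZZ$ is a union of cores.
\end{lemma}

\begin{proof}
If $i$ and $i+1$ lie in one core, then $i+1\leq w(i)<w(i+1)\leq i+n$. So either an arrow joins these two points, or $(i,i+1)$ is a crossing. In both cases they lie in the same cycle. For a figure eight we have $w(c_t)=c_{t-1}+n>c_2+n=w(c_1+n)$. Hence $c_t$ and $c_1+n$ lie in different blocks, which gives the second claim.
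\end{proof}

\begin{proposition}\label{length}
If $w$ is generic, then $\codim(w)=g-\cyc(w)$.
\end{proposition}

\begin{proof}
An arrow from $[1,g]$ to the other half of the circle either belongs to a $2$-cycle $(i\ i^*)$ or crosses its own mirror image. By (a), its cycle is mirror-stable. By (b), that cycle has at most one crossing, so it contains only one such arrow. Conversely, every mirror-stable cycle contains such an arrow. Thus, if there are $b$ mirror-stable cycles, then $b$ arrows leave $[1,g]$, and there are $2\cyc(w)+b$ cycles in total.

We first count inversions modulo translations only. An inversion $(i,j)$ satisfies $i<j\leq w(j)<w(i)\leq i+n$. For a cycle $C$ of length $t$ put $h=\frac1n\sum_{i\in C}(w(i)-i)$. If $C$ is lifted to an interval of $n$ integers, then $w$ maps $h$ of its points to $C+n$ and the others to $C$. By the mirror symmetry, the numbers $h$ add up to $g$.

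Two different cycles can be lifted so that $C<C'<C+n$. A pair $(i,j)\in C\times C'$ is an inversion if and only if $w(i)\in C+n$ and $w(j)\in C'$. Treating $C'\times(C+n)$ likewise, we find $h(t'-h')+h'(t-h)$ inversions between the two cycles.

For a cycle (\ref{cycle}) we have $h=t-q$. By (\ref{values}), its own inversions are the pairs $(c_\alpha,c_\beta+n)$ with $\alpha\geq q+2$ and $\beta\leq q-1$. Their number is $h(t-h)-(t-1)$, and this formula also holds for a fixed point. The total is therefore
\[
 \Big(\sum h\Big)\Big(\sum(t-h)\Big)-\sum(t-1)=g^2-2g+2\cyc(w)+b .
\]

The mirror-stable classes of inversions are represented by pairs $(i^*,i)$ and $(i,i^*+n)$ with $i\in[1,g]$. The first is an inversion if and only if $w(i)\leq g$, and the second if and only if $w(i)>n$. So there are $g-b$ of them. Hence
\[
 \ell(w)=\tfrac12\big(g^2-2g+2\cyc(w)+b+g-b\big)=\tbinom g2+\cyc(w).\qedhere
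\]
\end{proof}

\begin{lemma}\label{construction}
Prescribe in each block an initial segment of loops and a disjoint final segment of coloops, in such a way that translations preserve loops and coloops and the mirror exchanges them. Let $d$ be the number of these points in $[1,g]$, and let $k'_\nu$ be the size of the core of $[j_{\nu-1}+1,j_\nu]$. Then there is a generic $w\in\Adm_J$ with exactly these loops and coloops and with
\[
 \codim(w)=g-d-\Big\lfloor\tfrac12\sum_{\nu=1}^r\min(k'_\nu,2)\Big\rfloor .
\]
\end{lemma}

\begin{proof}
On each linear core in $[1,g]$ with $t\geq2$ points, put the cycle (\ref{cycle}) with $q=t-1$. On each non-empty symplectic core, put (\ref{cycle}) with $q=t/2$. Let $z_1<z_2<\cdots$ be the one-point linear cores in $[1,g]$, and join them by the transpositions $(z_1\ z_2),(z_3\ z_4),\dots$. If a last point $z$ remains, add $(z\ z^*)$. Complete the picture by the mirror. The resulting $w$ is increasing on blocks by (\ref{values}). It is generic, because cores are arcs and the transpositions do not cross. Now apply Proposition \ref{length}.
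\end{proof}

\subsection{Calculation of $\dim\cA_J^{(d)}$}

For $w\in\Adm_J^e$ let $s(w)$ be the number of points of $[1,g]$ that lie in symplectic cores.

\begin{proposition}\label{bound}
Let $w\in\Adm_J^e$ and $d=d(w)$. Then
\[
 \codim(w)\geq g-d-\big\lfloor\tfrac12\min(g-d-s(w),\,m_J)\big\rfloor .
\]
In particular $\codim(w)\geq\gamma_J(d)$ and $\codim(w)\geq s(w)$.
\end{proposition}

\begin{proof}
We first construct $u\in W_J$ that permutes each core cyclically and satisfies $wu\in\Adm^e$.

Let $[x,y]$ be a core with $x<y$. The $y-x+1$ values of $w$ on it are pairwise incongruent and lie in $[x+1,y-1+en]$. Those outside $[y,x+en]$ are congruent to one of the $y-x-1$ elements of $[x+1,y-1]$. So at least two values lie in $[y,x+en]$. Since $w$ is increasing, there is $a\in[x,y-1]$ with
\[
 y\leq w(a)<w(a+1)\leq x+en .
\]
We choose the pairs $\{a,a+1\}$ compatibly with translations and the mirror. For a symplectic core this means the two middle points, which qualify by symmetry. Define
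\[
 u(x)=a+1,\quad u(i)=i-1\ \ (x<i\leq a),\quad u(i)=i+1\ \ (a<i<y),\quad u(y)=a,
\]
and let $u$ fix all points outside these cores. Then $u\in W_J$ acts on $[x,y]$ as one cycle. The inequalities $i\leq wu(i)\leq i+en$ hold at $x$ and $y$ by the choice of $a$. They hold at the points in between because $i-1$ is not a loop and $i+1$ is not a coloop.

We have $w\leq wu$, since $w$ is minimal in $wW_J$. Choose a chain $w=v_0<v_1<\dots<v_L$ that passes through $wu$ and ends at a maximal element of $\Adm^e$, with $v_\kappa=v_{\kappa-1}\rho_\kappa$ for reflections $\rho_\kappa$. Then $L\leq\codim(w)$. Let $H$ be the group of permutations of $\ZZ/n\ZZ$ generated by the $\rho_\kappa$. It contains the image of $u$, so each core lies in one $H$-orbit.

By Lemma \ref{up}, no $\rho_\kappa$ moves a fixed point of $w$. Conversely, if $H$ fixes the class of $i$, then no $\rho_\kappa$ moves $i$. Then $w(i)=v_L(i)$, so $i$ is fixed by $w$. Thus the one-point orbits are exactly the fixed points of $w$.

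The $\rho_\kappa$ act as reflections on the $g$-dimensional space of functions $\phi\colon\ZZ/n\ZZ\to\RR$ with $\phi(i^*)=-\phi(i)$. So the $H$-invariants have dimension at least $g-L$. This dimension is the number of pairs $\{O,O^*\}$ of orbits with $O\neq O^*$.

Exactly $d$ of these pairs come from fixed points. For each other pair, $(O\cup O^*)\cap[1,g]$ is a union of cores with at least two points in total. These cores are linear, since a symplectic core is mirror-stable. So the pair uses at least two of the $g-d-s(w)$ points of $[1,g]$ in linear cores, and its blocks contribute at least $2$ to $m_J$. Different pairs use different blocks. Hence $g-L\leq d+\lfloor\frac12\min(g-d-s(w),m_J)\rfloor$.
\end{proof}

We obtain part (1) of Theorem \ref{results}.

\begin{theorem}\label{dim}
The codimension of $\cA_J^{(d)}$ is $\gamma_J(d)$.
\end{theorem}

\begin{proof}
By (\ref{mincodim}) and Proposition \ref{bound}, the codimension is at least $\gamma_J(d)$. For the converse, distribute $g-d$ core points over the blocks meeting $[1,g]$. First give the $\nu$-th linear block up to $\min(k_\nu,2)$ points, and then place any remaining points arbitrarily. This gives $\sum\min(k'_\nu,2)=\min(g-d,m_J)$, so Lemma \ref{construction} provides an element of codimension $\gamma_J(d)$.
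\end{proof}

\subsection{Real multiplication}

This subsection is not used in Section \ref{comparison}.

\begin{lemma}\label{stretch}
For $w\in\Adm_J$ and $e\geq1$ there is $w'\in\Adm_J^e$ with the same loops, the same coloops and the same codimension.
\end{lemma}

\begin{proof}
Put $\lambda(i)=0$ if $w(i)-i<g$ and $\lambda(i)=1$ if $w(i)-i>g$. If $w(i)-i=g$, put $\lambda(i)=0$ when $i$ lies in a translate of a linear block in $[1,g]$ or in the first half of a symplectic block, and $\lambda(i)=1$ otherwise. Then $\lambda$ is periodic and weakly increasing on blocks, and $\lambda(i^*)=1-\lambda(i)$. So $w'(i)=w(i)+(e-1)n\lambda(i)$ defines an element of $\Adm_J^e$ with the same loops and coloops as $w$.

Inversions between residue classes with equal $\lambda$ do not change. Let $\lambda(i)=0$, $\lambda(j)=1$ and $i<j<i+n$. Then $w(j)>w(i)$. Modulo translations, the inversions of $w$ between these two classes are the pairs $(j-ln,i)$ with $0<ln<w(j)-w(i)$. For $w'$ there are $e-1$ more. There are $g^2$ such pairs of classes, and $g$ of them are mirror-stable. Hence $\ell(w')=\ell(w)+(e-1)\binom{g+1}{2}$.
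\end{proof}

\begin{proof}[Proof of Theorem \ref{RM}]
Let $e_\fp$ be the ramification index. The affine Weyl group is now a product of copies of $W_a$, with $f_\fp$ copies for each $\fp$, and Frobenius permutes these $f_\fp$ copies cyclically. The Hodge cocharacter has image $e_\fp\mu$ in each of them. By \cite[Thm.~C]{SYZ}, the EKOR strata of $\cS$ are indexed by $\prod_\fp(\Adm_{J_\fp}^{e_\fp})^{f_\fp}$, are non-empty, and have dimension equal to the length.

Fix $\fp$ and drop it from the notation. On the stratum of $(w_1,\dots,w_f)$, the integer $d$ is the number of common loops of the $w_\alpha$ modulo $n$; compare \cite{Har}. Indeed, the $\fp$-component of the isocrystal has a complete Frobenius-stable lattice chain with this relative position. The $i$-th graded piece is a sum of $f$ lines, each mapped to the next by Frobenius. The $\alpha$-th of these maps is non-zero if and only if $i$ is a loop of $w_\alpha$. So Frobenius is bijective on the piece if $i$ is a common loop, and nilpotent otherwise.

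It remains to minimize $\sum_\alpha\codim(w_\alpha)$ for given $d$, separately for each $\fp$. For $f=1$ the minimum is $\gamma_J(d)$, by Proposition \ref{bound}, the proof of Theorem \ref{dim} and Lemma \ref{stretch}.

Let $f\geq2$. In a symplectic block with $2h$ points, the loops of $w_\alpha$ form an initial segment, say of size $l_\alpha$. The block contains $\min_\alpha l_\alpha$ common loops, and it contributes $h-l_\alpha$ to $s(w_\alpha)$. Summing over the symplectic blocks modulo translations and using Proposition \ref{bound}, we get
\[
 \sum_\alpha\codim(w_\alpha)\geq\sum_\alpha s(w_\alpha)\geq\max(0,s_J-d).
\]
To attain this bound put $d'=\min(d,s_J)$. By Lemmas \ref{construction} and \ref{stretch} there is $w_1$ of codimension $s_J-d'$ that has $d'$ loops in symplectic blocks, and for which all points of the linear blocks in $[1,g]$ are loops. Let $w_2=\dots=w_f\in\Adm_J^e$ have only fixed points, with exactly $d-d'$ loops in the linear blocks in $[1,g]$. This tuple has $d$ common loops and codimension $s_J-d'$.
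\end{proof}

\section{Comparison between EKOR strata and $p$-rank strata}\label{comparison}

From now on $e=1$. We call $w\in\Adm_J$ \emph{maximal} if it is maximal for $\preceq$ among the elements of $\Adm_J$ with the same value of $d$. By Proposition \ref{EKOR}, the strata of the maximal elements with $d(w)=d$ are open in $\cA_J^{(d)}$, and their union is dense in it. We will show that the maximal elements are exactly the generic ones.

\subsection{Going up at constant $p$-rank}

\begin{lemma}\label{constraints}
A maximal element $w\in\Adm_J$ has the following properties.

\emph{(A)} The two tails of every crossing of $w$ lie in one block.

\emph{(B)} Let $u\in W_J$ be such that $v=uwu^{-1}\in\Adm$. Then every crossing of $v$ has its two tails in one block or its two heads in one block.
\end{lemma}

\begin{proof}
(A) Suppose that the crossing $(i,j)$ has its tails in different blocks, so that $\rho_{ij}\notin W_J$. Let $w'\neq w$ be the minimal element of $w\rho_{ij}W_J$. Passing to minimal coset representatives preserves the Bruhat order \cite[Prop.~2.5.1]{BB}, so $w<w'\leq w\rho_{ij}$. Hence $w'\in\Adm_J$, and $d(w')=d(w)$ by Lemma \ref{up}. This contradicts maximality.

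(B) Let $(i,j)$ be a crossing of $v$. Put $v'=v\rho_{ij}$ and $d=d(w)=d(v')$. By Proposition \ref{EKOR}(3),
\[
 \cA_{J,w}\subset\pi(\cA_v)\subset\overline{\pi(\cA_{v'})}.
\]
Now $\pi(\cA_{v'})\subset\cA_J^{(d)}$, and $\cA_{J,w}$ is open in $\cA_J^{(d)}$. So $\pi(\cA_{v'})$ meets $\cA_{J,w}$, and therefore $W_Jv'W_J=W_JwW_J=W_JvW_J$.

Number the blocks consecutively, and let $\beta(l)$ be the number of the block containing $l$. The sum $\sum_{l \bmod n}(\beta(v(l))-\beta(l))^2$ depends only on $W_JvW_J$. Exchanging the values at $i$ and $j$ increases it by
\[
 2\big(\beta(j)-\beta(i)\big)\big(\beta(v(j))-\beta(v(i))\big).
\]
If $j\not\equiv i^*$, the mirror exchange increases it by the same amount again. So this product must vanish.
\end{proof}

The next proposition is the main step in the classification.

\begin{proposition}\label{necessary}
An element $w\in\Adm_J$ with properties \emph{(A)} and \emph{(B)} is generic.
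\end{proposition}

\begin{proof}
If all points are fixed there is nothing to prove. Otherwise delete the fixed points and renumber the others in increasing order. This replaces $g$ by $g-d(w)$ and the blocks by the non-empty cores. Crossings and non-trivial cycles are unchanged. Properties (A) and (B) persist, since a permutation of the cores extends by the identity. So we may assume that $i<w(i)<i+n$ for all $i$.

Let $B=[x,y]$ be a block with $x<y$.

\smallskip
(a) \emph{For $x<i<y$, the point $w^{-1}(i)$ lies in $B$ or in $B-n$.}
Otherwise $j=w^{-1}(i+n)$ satisfies $y<j<x+n$. Then $w(i-1)\neq i$ and $w(i+1)\neq i+n$, so
\[
 i<w(i-1)<w(i+1)<i+n .
\]
If $j>w(i-1)$, then $(j-n,i-1)$ is a crossing. If not, then $j<w(i+1)$, and $(i+1,j)$ is a crossing. Both contradict (A).

\smallskip
(b) \emph{There is no $i$ with $x<i<i+1<y$ such that $h=w^{-1}(i)\in B-n$ and $j=w^{-1}(i+1)\in B$.}
Suppose there is. Then $w$ maps $[x,j]$ injectively into $[x+1,i+1]\setminus\{i\}$, so $j<i$. It maps $[h,y-n]$ injectively into $[i,y-1]\setminus\{i+1\}$, so $i+1<h+n$. Thus $(h,j)$ is a crossing, contradicting (A).

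\smallskip
By (a) and (b) there is $a\in[x,y-1]$ such that $w(B)$ contains $[x+1,a]$ and $[a+1,y-1]+n$. Since $w$ is increasing on $B$ with values in $[x+1,y-1+n]$, it follows that
\begin{equation}\label{shape}
\begin{gathered}
 w(i)=i+1\quad(x\leq i<a),\qquad w(i)=i-1+n\quad(a+1<i\leq y),\\
 y\leq w(a)<w(a+1)\leq x+n .
\end{gathered}
\end{equation}
An arrow between neighboring points crosses no other arrow. So the only possible crossing with tails in $B$ is $(a,a+1)$. Assume for (c) and (d) that it is a crossing, that is,
\begin{equation}\label{twisted}
 w(a)>a+1\quad\text{and}\quad w(a+1)<a+n .
\end{equation}

\smallskip
(c) \emph{If $z=w(a)$ is different from $y$, then $w(z)=y+n$.}
Put $h=w^{-1}(y+n)$. By (\ref{shape}) we have $y\notin w(B)$, so both $z$ and $h$ lie strictly between $y$ and $x+n$. If $h>z$, then $(h-n,a)$ is a crossing, contradicting (A).

Suppose that $h<z$. We will find $u\in W_J$ with
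\begin{equation}\label{wanted}
 v=uwu^{-1}\in\Adm,\qquad u(y)<u(a),\qquad u(h)<u(z).
\end{equation}
Then $u(a)<u(h)<u(z)<u(y)+n<u(a)+n$, so $(u(a),u(h))$ is a crossing of $v$. Exactly one of its tails lies in $B$, and exactly one of its heads lies in $B+n$. This contradicts (B).

The first condition in (\ref{wanted}) means that $u(i)\leq u(w(i))\leq u(i)+n$ for all $i$. This is automatic unless $w(i)$ lies in the block of $i$ or of $i+n$. Our $u$ will be trivial outside the translates of $B$ and $B^*$. By symmetry it therefore suffices that $u$ is increasing on $[x,a]$ and on $[a+1,y]$, and that $u(x)<u(a+1)$ in case $w(a+1)=x+n$.

Assume first that $B$ is symplectic. The mirror preserves the unique crossing with tails in $B$, so $a$ and $a+1$ are the two middle points of $B$. By symmetry, $w(a)\neq y$ gives $w(a+1)\neq x+n$. Let $u$ exchange the two halves of $B$, preserving the order in each. Then (\ref{wanted}) holds.

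Assume now that $B$ is linear. Let $u$ move $a$ to the end of $B$ and preserve the order of the other points of $B$. Then $u(y)<u(a)$. If $w(a+1)=x+n$, then $x<a$ by (\ref{twisted}), so $u(x)<u(a+1)$. Thus $v\in\Adm$. On $B^*$, the element $u$ moves $a^*$ to the beginning and preserves the order of the other points. Hence $u(h)<u(z)$, except possibly if $z\equiv a^*$. But $z\equiv a^*$ gives $w(z)=a+n$ by symmetry. Then
\[
 a+1<z<w(a+1)<w(z)<a+1+n,
\]
so $(a+1,z)$ is a crossing, contradicting (A). This proves (\ref{wanted}), and hence (c).

\smallskip
(d) \emph{If $z'=w(a+1)$ is different from $x+n$, then $w(z')=x+n$.} This is (c) for the block $B^*$.

\smallskip
By (\ref{shape}), (c) and (d), the set $\{w(a+1)-n\}\cup B\cup\{w(a)\}$ carries a cycle of the form (\ref{cycle}), with $c_1=w(a+1)-n$, $c_q=a$ and $c_t=w(a)$. By (\ref{twisted}) it is a figure eight. It is adapted because $c_2,\dots,c_{t-1}\in B$.

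In view of (A), we have shown that the two arrows of any crossing lie in one cycle, and that this cycle is an adapted figure eight. It remains to see that a cycle without crossings is monotone. If one of its arrows were a diagonal of its convex hull, the rest of the cycle would have to pass from one side of this diagonal to the other. So all its arrows are sides.
\end{proof}

\subsection{The irreducible components}

\begin{proposition}\label{sufficient}
Every generic element $w\in\Adm_J$ is maximal.
\end{proposition}

\begin{proof}
Suppose not, and choose a maximal $w'\succ w$ with $d(w')=d(w)$. By Lemma \ref{constraints} and Proposition \ref{necessary}, $w'$ is generic. The stratum of $w$ lies in the boundary of that of $w'$, so $\ell(w')>\ell(w)$. Proposition \ref{length} gives $\cyc(w')>\cyc(w)$.

Choose $u\in W_J$ with $v=uwu^{-1}\leq w'$. Then $v\in\Adm$, and $w'$ arises from $v$ by uncrossings. In particular $v$ and $w'$ have the same loops and coloops. In each block, $w$ has as many loops and as many coloops as $v$. For elements of $\Adm_J$ these numbers determine the positions. So $w$, $v$ and $w'$ have the same fixed points, and $u$ preserves every core.

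By Lemma \ref{cores}, the cycles of $v$ therefore have the same supports as those of $w$. These supports have disjoint convex hulls, so they remain stable after each uncrossing. Since $\cyc(w')>\cyc(w)$, the support $C$ of some cycle of $w$ splits into several cycles of $w'$. Each of these has at least two points and is a union of cores.

The inequalities (\ref{bounded}) for $v$ give
\begin{equation}\label{order}
 u(i)<u(j)\quad\text{whenever } i\neq j \text{ and either } w(i)=j\text{ or }w(j)=i+n .
\end{equation}
If $w$ is monotone on $C$, this applies to any two consecutive integers $i<j$ in the preimage of $C$. Then $u$ is the identity on $C$. So $v$ has no crossing in $C$, no uncrossing affects $C$, and $C$ does not split.

Hence $w$ is an adapted figure eight (\ref{cycle}) on $C$. The points $c_2,\dots,c_{t-1}$ lie in one core, so $C$ can only split into $\{c_2,\dots,c_{t-1}\}$ and $\{c_1,c_t\}$. Draw a line separating $\{c_1,c_2\}$ from $\{c_3,\dots,c_t\}$. Both cycles of $w'$ have points on both sides, because $t\geq4$. So at least four arrows of $w'$ in $C$ meet the line.

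On the other hand, $u$ permutes $\{c_1,\dots,c_t\}$ by Lemma \ref{cores}. By (\ref{order}),
\[
 u(c_1)<\dots<u(c_q)<u(c_t)\quad\text{and}\quad u(c_1)<u(c_{q+1})<\dots<u(c_t).
\]
So the cycle of $v$ on $C$ ascends from $c_1$ to $c_t$ and then descends to $c_1$. It meets the line exactly twice. An uncrossing replaces the diagonals of a convex quadrilateral, and those of its mirror image, by two opposite sides. This never increases the number of intersections with a line, and we have a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{results}(3)]
By Lemma \ref{constraints} and Propositions \ref{necessary} and \ref{sufficient}, the maximal elements are the generic ones. Their strata with $d(w)=d$ are disjoint open subsets of $\cA_J^{(d)}$ with dense union. This gives the description of the components. The remaining assertions follow from Propositions \ref{EKOR}(1), \ref{prank} and \ref{length}.
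\end{proof}

For $d>0$ the components are thus in bijection with the generic elements. We carry out the count at two levels.

\begin{corollary}\label{count}
Let $d>0$.

\emph{(1)} $\cA_I^{(d)}$ has $2^d\binom gd\kappa_{g-d}$ irreducible components, where
\[
 \sum_{h\geq0}\kappa_hX^h=\frac{P}{1-XP}=1+X+2X^2+5X^3+12X^4+32X^5+88X^6+\cdots
\]
and the power series $P$ is determined by $P=1+(XP)^2+2\sum_{t\geq3}(XP)^t$. Every codimension from $\lceil(g-d)/2\rceil$ to $g-d$ occurs.

\emph{(2)} For $d\leq g-2$, the stratum $\cA_{\{0,g\}}^{(d)}$ has $(d+1)(g-d-1)$ irreducible components, all of codimension $g-d-1$.
\end{corollary}

\begin{proof}
(1) The blocks are points, so there are no adapted figure eights. The factor $2^d\binom gd$ counts the choices of loops. On the other $g-d$ points of $[1,g]$, some points $i$ lie in cycles $(i\ i^*)$. They cut the remaining points into intervals. Each interval carries a noncrossing partition without one-point parts, and each part with at least three points has two orientations. Decomposing along the part that contains the first point shows that $P$ counts the structures on one interval. So the total is counted by $\sum_{b\geq0}X^bP^{b+1}$. Using only transpositions of neighbors and cycles $(i\ i^*)$, we obtain all the stated codimensions.

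(2) There are $d+1$ choices for the core of $[1,g]$, and it has $g-d\geq2$ points. If its cycle also contained the mirror core, it would have a crossing and so be a figure eight. By Lemma \ref{cores} the $c_i$ would fill two consecutive cores, and the figure eight would not be adapted. So the core carries one of the $g-d-1$ cycles (\ref{cycle}). Each of these gives a generic element with $\cyc(w)=d+1$.
\end{proof}

For $d=g-1$, part (1) gives the number $g\,2^{g-1}$ found in \cite[Thm.~1.2]{Yu}.

\subsection{Closures of $p$-rank strata}

Define $E_d\subset\Adm$ to be empty if $g-d$ is even, the set of matchings if $g-d\geq3$ is odd, and the set of one-sided elements if $d=g-1$. In our language, Hamacher's description of the closures at Iwahori level reads as follows.

\begin{theorem}[{\cite[Prop.~3.10(1) and Thm.~3.14]{Ham}}]\label{iwahori}
For $v\in\Adm$ we have $\cA_v\subset\overline{\cA_I^{(d)}}$ if and only if $d(v)\leq d$ and $v\notin E_d$.
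\end{theorem}

\begin{lemma}\label{stable}
Let $w\in\Adm_J\cap E_d$ and $u\in W_J$. If $v=uwu^{-1}$ is admissible, then $v\in E_d$.
\end{lemma}

\begin{proof}
The element $w$ is one-sided. We claim that its symplectic cores are empty. Otherwise one of them contains $\{0,1\}$ or $\{g,g+1\}$. In the first case $1\leq w(0)<w(1)=n+1-w(0)$, so $w(0)\in[1,g]$. In the second case $g+1\leq w(g)<w(g+1)=2n+1-w(g)$, so $w(g)\in[g+1,n]$. Neither is possible.

So all arrows of $w$ have their end points in linear blocks. Each linear block lies in one half of the circle, and hence $v$ is one-sided. If $w$ is a matching, it is generic. By Lemma \ref{cores}, two different transpositions of $\bar w$ then meet no common block. Moving their end points within the blocks cannot make them cross, so $v$ is a matching.
\end{proof}

\begin{proof}[Proof of Theorem \ref{results}(2)]
By Proposition \ref{EKOR}(2), the closure of $\cA_J^{(d)}$ is a union of EKOR strata. We must show that $\cA_{J,w}$ occurs if and only if $d(w)\leq d$ and $w\notin E_d$.

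If these conditions hold, then $\cA_w\subset\overline{\cA_I^{(d)}}$ by Theorem \ref{iwahori}, and we apply $\pi$. Conversely, if $\cA_{J,w}$ occurs, there are $u\in W_J$ and $w'\in\Adm_J$ with $d(w')=d$ and $v=uwu^{-1}\leq w'$. Then $v$ is admissible and $\cA_v\subset\overline{\cA_I^{(d)}}$. Theorem \ref{iwahori} gives $d(w)=d(v)\leq d$ and $v\notin E_d$. By Lemma \ref{stable}, $w\notin E_d$.
\end{proof}

\begin{corollary}
The following are equivalent.
\begin{enumerate}
\item[(a)] For every $d$, the stratum $\cA_J^{(d)}$ has pure codimension $g-d$ and closure $\cA_J^{(\leq d)}$.
\item[(b)] $J=\{j\}$ or $J=\{j,j+1\}$ for some $j$.
\end{enumerate}
\end{corollary}

\begin{proof}
Condition (b) means $m_J\leq1$. If $m_J\geq2$, then $\cA_J^{(g-2)}$ has codimension $1$, so (a) fails. Let $m_J\leq1$. Every component has codimension at least $g-d$ by Theorem \ref{results}(1), and at most $g-d$ by Theorem \ref{results}(3). By the proof of Lemma \ref{stable}, a one-sided $w\in\Adm_J$ moves at most one point of $[1,g]$, hence none. So $d(w)=g$, and Theorem \ref{results}(2) removes nothing from $\cA_J^{(\leq d)}$.
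\end{proof}

\end{document}
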